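# ONE-LOOP FINITENESS OF ALL GAUGED N > 4 SUPERGRAVITIES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Every gauging of four-dimensional N > 4 supergravity is shown to be one-loop finite on every solution of its field equations: the complete logarithmic counterterm is a field redefinition plus a total derivative. The proof replaces the spin sum rules by a local sum rule, which needs neither auxiliary fields nor unbroken supersymmetry. It also gives Str M⁶ = 0 at every Minkowski vacuum of N = 8.

## CONTENTS

1. Introduction
2. Background field method
3. Physical modes
4. A local sum rule and vanishing counterterms
5. Vacua

# 1 INTRODUCTION

## 1.1 Vanishing β-functions

Once the SO(N) symmetry of extended supergravity is gauged, the classical action no longer vanishes on shell and becomes a candidate counterterm. Christensen et al. (1980) computed its one-loop coefficient B and found it to be non-zero for N ≤ 4 but zero for N > 4. Curtright (1981) reached the same conclusion from charge renormalization. The explanation is reviewed by Duff (1982). In the supersymmetric vacuum each field contributes to B a quartic polynomial in its helicity λ, while the multiplicities d(λ) obey

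$$\sum_\lambda (-1)^{2\lambda}d(\lambda)\,\lambda^k=0\ ,\qquad N>k\ . \tag{1.1}$$

Gibbons & Nicolai (1984) extended the cancellation to each Kaluza-Klein level of the round seven-sphere. Stelle & Townsend (1982) argued from N = 1 superfields that the β-function of the SO(N) theories with N > 4 vanishes to all orders, and Howe & Nicolai (1982) examined the possible counterterms of the SO(8) theory.

## 1.2 Other gaugings and other backgrounds

The SO(N) theories are now known to be special cases. There are flat gaugings (Cremmer et al. 1979), non-compact ones (Hull 1984) and dyonic families (Dall'Agata et al. 2012), all described by an embedding tensor (de Wit et al. 2007; Trigiante 2017). Their vacua typically break supersymmetry, and some have no maximally symmetric vacuum at all. The contribution of a field is then no longer fixed by its helicity, so Eq. (1.1) does not apply. Nor do the invariance arguments which make the ungauged theories one-loop finite (Deser et al. 1977), while superspace power counting (Grisaru & Siegel 1982) presupposes extended off-shell superfields.

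The strongest result known to us for general gaugings is that of Dall'Agata & Zwirner (2012). They showed by direct calculation that Str M² = Str M⁴ = 0 at Minkowski vacua of N = 8, so that the one-loop potential is finite along flat directions. They obtained Str M⁶ = 0 under further assumptions on the spectrum. For N = 4, Dall'Agata et al. (2023) found Str M² = 0. Heat-kernel calculations also exist for particular solutions of particular theories (Charles & Larsen 2015; Castro et al. 2018; Bobev et al. 2023).

Does finiteness for N > 4 survive an arbitrary gauging and an arbitrary background, with varying scalars, field strengths and fermions? We shall show that it does.

*For every gauging of N > 4 supergravity in four dimensions, the complete logarithmically divergent part of the one-loop effective Lagrangian has the form*

$$\mathcal L_{\rm div}=X^i\,\frac{\delta S}{\delta\Phi^i}+\partial_\mu J^\mu\ , \tag{1.2}$$

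*where X and J are local functions of the fields Φ, polynomial in the gauge coupling.*

The hypotheses and the meaning of "local" are given in Section 2.1. As usual, finiteness is understood up to topological and boundary terms.

## 1.3 The method

In Sections 2 and 3 we express the divergence as a zero-point energy. The relevant Hamiltonian H acts on the physical helicity states and has an expansion at large momentum p,

$$H=H_0+H_{1/2}+H_1+\dots\ ,\qquad H_w\propto |p|^{1-w}\ . \tag{1.3}$$

The logarithm comes from Str H₄. The helicity states carry a Clifford algebra generated by 2N supercharges, whether or not the background is supersymmetric. In Section 4 we show that, in a suitable basis, $H_w$ contains at most 2w of these generators. A non-zero supertrace needs all 2N, so Str H₄ vanishes for N > 4. Section 5 applies this to vacua.

Several tools are borrowed. The residue trace is that of Wodzicki (1987), and the associated determinant was studied by Scott (2005). The reduction to one branch of the dispersion relation is familiar from multicomponent WKB theory (Littlejohn & Flynn 1991). Counting Clifford generators together with powers of momentum is the idea of Getzler (1983). It resembles the counting of fermion zero modes for the light-cone superparticle (Green et al. 1999), and our choice of basis is an analogue of the Wess-Zumino gauge. The derivation of Eq. (1.1) from the supersymmetry algebra is due to Ferrara et al. (1981).

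# 2 BACKGROUND FIELD METHOD

## 2.1 The theories

We set κ = 1, so that the gauge coupling e is a mass. The fields Φ are the metric, vectors $A_\mu$, scalars, N gravitini $\psi_\mu$ and spin-½ fields χ. Local Lorentz invariance and any composite local symmetry are fixed algebraically.

Assign *weight* 0 to bosons, ½ to fermions, and 1 to e and to $\partial_\mu$. The parameters c = (ξ, α, ε) of coordinate, vector gauge and supersymmetry transformations have weights −1, −1 and −½. We use only the following properties.

a) The Lagrangian has weight 2. For e = 0, its quadratic part about constant bosonic fields is the usual positive-norm free action of massless N-extended multiplets.

b) The action S is invariant under transformations $\delta_c\Phi=Rc$ which preserve weight. The parameter ξ acts by the Lie derivative, with a compensating Lorentz rotation. The parameter α acts by $\delta A_\mu=\partial_\mu\alpha$ and by terms proportional to eα. Derivatives of ε occur only in $\delta\psi_\mu=\partial_\mu\varepsilon+\dots$

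c) The algebra closes on shell. With S′ = δS/δΦ,

$$[\delta_{c_1},\delta_{c_2}]\Phi=Rc_{12}+\mu S'\ , \tag{2.1}$$

where $c_{12}$ and μ are local and may depend on the fields.

Any gauging defined by an embedding tensor has these properties when written in its electric frame, which always exists (de Wit et al. 2007; Trigiante 2017). [Gaugings of the scaling symmetry have no action and are not considered.] Until Section 4.4, N is arbitrary and matter multiplets are allowed.

Choose any constant value $\bar\Phi$ of the bosonic fields, not necessarily a solution, and coordinates in which its metric is $\eta_{\mu\nu}$. Let $\mathcal B$ be a small ball of bosonic field values around it. A *local function* is a polynomial in e, the fermions and the derivatives of all fields, whose coefficients are smooth on $\mathcal B$ and have no explicit x dependence. We write

- ≈ for equality modulo S′ and its derivatives;
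- ≃ for equality modulo total derivatives of local functions;
- ∼ for equality modulo both.

Thus Eq. (1.2) says that $\mathcal L_{\rm div}\sim0$.

Let K be the linearization of S′, and $q_c$ the linearization of Rc at fixed c. A dagger denotes the graded formal transpose. Differentiating the invariance of S gives

$$\delta_cS'=-q_c^\dagger S'\ ,\qquad KR\approx0\ ,\qquad R^\dagger K\approx0\ . \tag{2.2}$$

## 2.2 The one-loop effective action

With a background gauge condition F and weighting operator Y, the one-loop effective action is

$$\frac i2\Big[\log{\rm Sdet}\,\Delta-\log{\rm Sdet}(FR)-\log{\rm Sdet}(R^\dagger F^\dagger Y)\Big]\ ,\qquad \Delta=K+F^\dagger YF\ . \tag{2.3}$$

The last two terms contain the Faddeev-Popov and Nielsen-Kallosh ghosts. We take the Feynman-type de Donder, Lorenz and γ-trace gauges, in which the free propagators have only simple poles on the light cone.

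We represent an operator by its symbol, replacing $-i\partial_\mu$ by $k_\mu=(-E,p_j)$ with all coefficients standing on the left. Products always mean operator products,

$$PP'=\sum_I\frac1{I!}\,\partial_k^IP\cdot(-i\partial_x)^IP'\ , \tag{2.4}$$

where I is a multi-index. Symbols are formal series in increasing weight, and a subscript denotes the weight. They are homogeneous: rows and columns carry dimensions, and in each entry the weight plus the degree in k equals the difference of these dimensions. The *free part* $P_0$ depends only on k and the undifferentiated bosons. A symbol can be inverted weight by weight if its free part can.

Let E = ω(p) > 0 be the positive root of $g^{\mu\nu}k_\mu k_\nu=0$, and put z = E − ω. We call a symbol *spatial* if it is independent of E and smooth for p ≠ 0. We call it *regular* if each term is a formal power series in z with spatial coefficients. We also allow finitely many negative powers of z at each weight.

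## 2.3 The divergence as a residue

For a symbol whose diagonal entries have dimension zero, define

$${\rm Tr}\,P=\int_{|p|=1}d\Omega\ \mathop{\rm Res}_{z=0}\ {\rm Str}\,P_4\ . \tag{2.5}$$

This vanishes on regular symbols, and

$${\rm Tr}\,PP'\simeq{\rm Tr}\,P'P\ . \tag{2.6}$$

To see this, integrate Eq. (2.4) by parts in both x and k. An E-derivative has no residue, and the p-divergence of a function of degree −2 integrates to zero over the sphere.

Let P(τ) be P evaluated on the fields $\bar\Phi+\tau(\Phi-\bar\Phi)$ with coupling τe, and put

$$L(P)=\int_0^1d\tau\ {\rm Tr}\big(\partial_\tau P\,P^{-1}\big)\ . \tag{2.7}$$

For each operator in Eq. (2.3), the τ-derivative of log Sdet P is the integral of ${\rm Str}(\partial_\tau P\,P^{-1})$ over $d^4x\,d^4k/(2\pi)^4$. Its logarithmic divergence comes from the term of degree −4, that is, of weight 4. This term is rational in E, with poles only on the light cone. Closing the Feynman contour around E = ω gives a factor −2πi, and the radial integral gives $\log p_{\max}$. Hence

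$$\mathcal L_{\rm div}=\frac{\log p_{\max}}{16\pi^3}\Big[L(\Delta)-L(FR)-L(R^\dagger F^\dagger Y)\Big]\ . \tag{2.8}$$

Up to a total derivative, this is the quantity computed by the heat kernel or by the pole in dimensional regularization. No supersymmetric regulator is required.

We need three rules.

i) $L(PP')\simeq L(P)+L(P')$, by Eq. (2.6).

ii) L(P) = 0 if both P and its inverse are regular.

iii) If P′ ≈ P, then L(P′) ∼ L(P). Indeed P′ = (1 + n)P, where n ≈ 0 has positive weight, and $L(1+n)\simeq{\rm Tr}\log(1+n)\approx0$.

# 3 PHYSICAL MODES

## 3.1 Removing the ghosts

Let T be the constant matrix which embeds the fluctuations with $\delta g_{0\mu}=\delta A_0=\delta\psi_0=0$ among all fluctuations. Put

$$U=(R,T)\ ,\qquad \hat K=T^\dagger KT\ . \tag{3.1}$$

For E ≠ 0, a unique free gauge transformation removes the temporal components of any fluctuation. Since ω > 0, the square matrices U and U† therefore have regular inverses. [The usual singularity of the temporal gauge lies at E = 0. It plays no part, because Eq. (2.8) is already localized at E = ω.]

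By Eq. (2.2),

$$U^\dagger\Delta U\approx\begin{pmatrix}R^\dagger F^\dagger Y&0\\T^\dagger F^\dagger Y&1\end{pmatrix}\begin{pmatrix}1&0\\0&\hat K\end{pmatrix}\begin{pmatrix}FR&FT\\0&1\end{pmatrix}. \tag{3.2}$$

The free parts of the two sides are equal. Thus $\hat K_0^{-1}$ exists and is the lower right block of the free part of $(U^\dagger\Delta U)^{-1}$. In particular it has only a simple pole at z = 0. Rules (i) to (iii) now give

$$\mathcal L_{\rm div}\sim\frac{\log p_{\max}}{16\pi^3}\,L(\hat K)\ . \tag{3.3}$$

## 3.2 The one-particle Hamiltonian

The kernel of $\hat K_0$ at z = 0 consists of the free plane waves in temporal gauge, one from each gauge class. These are the helicity states. They form a vector bundle over $\mathcal B\times S^2$, where S² is the sphere of directions of p. Helicities occur in opposite pairs, so the Bose and Fermi parts have zero Chern class and are trivial.

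Choose a global frame. Let a be a spatial matrix whose free part, applied to a plane wave, gives its components in this frame. We give all components the same dimension, so the fermionic rows carry a factor $|p|^{-1/2}$.

Every regular row y can be written uniquely as

$$y=s\,a+b\,\hat K\ ,\qquad s\ \text{spatial},\quad b\ \text{regular}. \tag{3.4}$$

At lowest weight, s is fixed by evaluating y on the kernel. The remainder at z = 0 then lies in the row space of $\hat K_0$. What is left is a multiple of z, and $z=(z\hat K_0^{-1})\hat K_0$ with $z\hat K_0^{-1}$ regular. Iterating in the weight gives Eq. (3.4). The construction works off shell and is linear in y and its derivatives, so y ≈ 0 implies s ≈ 0. In the same way one can divide on the right by any symbol E − H with H spatial and $H_0=\omega$, leaving a spatial remainder.

Applying Eq. (3.4) to Ea and to the unit matrix defines H, b, u and v:

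$$Da=b\hat K\ ,\qquad D\equiv E-H\ ,\qquad 1=ua+v\hat K\ . \tag{3.5}$$

Here H is spatial and has the form (1.3), with $H_0=\omega$ times the unit matrix. We claim that

$$L(\hat K)\simeq-\int d\Omega\ {\rm Str}\,H_4\ . \tag{3.6}$$

First suppose that y is regular and ya is a regular multiple of $\hat K$. Write y = s + y′D. Then sa is also a multiple of $\hat K$, so s = 0 and $yD^{-1}$ is regular. By Eq. (3.5) this applies to $y=\hat Ku$ and to y = au − 1.

Next, with a dot for $\partial_\tau$, Eq. (3.5) gives

$$\hat K^{-1}=uD^{-1}b+v\ ,\qquad b\dot{\hat K}=-\dot Ha+D\dot a-\dot b\hat K\ . \tag{3.7}$$

Dropping regular terms and using Eq. (2.6), we obtain

$${\rm Tr}\,\hat K^{-1}\dot{\hat K}\simeq-{\rm Tr}\,auD^{-1}\dot H-{\rm Tr}\,\hat KuD^{-1}\dot b\simeq-{\rm Tr}\,\dot HD^{-1}\ . \tag{3.8}$$

Solving $D^{-1}D=1$ recursively shows that $D^{-1}$ is 1/z plus terms in $z^{-n}$ with n ≥ 2. Its residue is therefore 1. Since H₄ vanishes at τ = 0, Eq. (3.6) follows. Thus, for any choice of a,

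$$\mathcal L_{\rm div}\sim-\frac{\log p_{\max}}{16\pi^3}\int d\Omega\ {\rm Str}\,H_4\ . \tag{3.9}$$

[For a real scalar of mass M, $H_4=-M^4/8|p|^3$. This gives $M^4\log p_{\max}/32\pi^2$, the Coleman-Weinberg value.]

## 3.3 Ward identities

Let $\tilde a=(0,a)U^{-1}$ be the gauge-invariant extension of a, so that $\tilde aR=0$ and $\tilde aT=a$. Since $U^\dagger KU\approx{\rm diag}(0,\hat K)$, Eq. (3.4) shows that every regular row with yR ≈ 0 has the form

$$y\approx s\,\tilde a+b'K\ , \tag{3.10}$$

with s spatial and unique on shell. For $y=E\tilde a$ we have s = H.

A gauge transformation moves both the background and the fluctuation. It acts on rows by the Lie derivative on field space,

$$\mathfrak L_cy=\delta_cy+y\,q_c\ . \tag{3.11}$$

This obeys the Leibniz rule for left multiplication by symbols. It preserves multiples of K, because linearizing the first of Eqs. (2.2) gives $\mathfrak L_cK\approx-q_c^\dagger K$. It preserves the condition yR ≈ 0, because

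$$(\mathfrak L_{c_1}y)Rc_2=\delta_{c_1}(yRc_2)-y\,[\delta_{c_1},\delta_{c_2}]\Phi\approx0\ . \tag{3.12}$$

Finally, the commutator of two Lie derivatives is the Lie derivative along the commutator. On shell the right-hand side of Eq. (2.1) has linearization $q_{c_{12}}+R\,(\delta c_{12}/\delta\Phi)+\mu K$. So for yR ≈ 0,

$$[\mathfrak L_{c_1},\mathfrak L_{c_2}]\,y\approx\mathfrak L_{c_{12}}y+y\mu K\ . \tag{3.13}$$

The non-closure of the algebra has become a harmless multiple of K. This is why auxiliary fields are not needed.

Define the spatial symbol Q(c) by $\mathfrak L_c\tilde a\approx Q(c)\tilde a$ modulo K. Since $\mathfrak L_c$ commutes with $E=i\partial_t$, and by Eq. (3.13),

$$\delta_cH\approx i\partial_tQ(c)+[Q(c),H]\ , \tag{3.14}$$

$$\delta_{c_1}Q(c_2)-\delta_{c_2}Q(c_1)+[Q(c_2),Q(c_1)]\approx Q(c_{12})\ . \tag{3.15}$$

Under a change of basis a → Wa, with W spatial and invertible,

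$$H\to WHW^{-1}+i(\partial_tW)W^{-1}\ ,\qquad Q\to WQW^{-1}+(\delta_cW)W^{-1}\ . \tag{3.16}$$

Terms of positive degree in Q have negative weight, counting the parameter. By property (b), the only terms of negative weight in $q_c$ are $\xi^\mu\partial_\mu$ and the rigid supersymmetry transformation of the free theory. Therefore

$$Q(c)=i(\xi^jp_j-\xi^0H)+\Gamma(\varepsilon)+\text{terms of degree}\le0\ , \tag{3.17}$$

where Γ(ε), of degree ½, is the action of free rigid supersymmetry on the helicity states. To match Eq. (1.3), we write $Q_w$ for the term of degree 1 − w.

# 4 A LOCAL SUM RULE AND VANISHING COUNTERTERMS

In Sections 4.1 to 4.3 all statements are made on shell.

## 4.1 Counting supercharges

On massless states, half of the 4N real supercharges act as zero and the rest generate a Clifford algebra (Salam & Strathdee 1974). The matrices in Γ thus span a space V with an odd basis obeying

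$$\{\theta_A,\theta_B\}=2\delta_{AB}\ ,\qquad A=1,\dots,2N\ . \tag{4.1}$$

Let $\mathcal W$ be the algebra of matrices which graded-commute with every θ. It acts on the label distinguishing one multiplet from another. Every matrix is uniquely a sum of antisymmetrized products of θ's with coefficients in $\mathcal W$.

Let $C_n$ be spanned by the products of at most n θ's, together with the products of at most n − 2 θ's and an element of $\mathcal W$. In particular, $C_0$ consists of multiples of the unit matrix and $C_1=C_0+V$. These spaces have four properties.

(C1) $C_mC_n\subset C_{m+n}$ and $[C_m,C_n\}\subset C_{m+n-2}$.

(C2) If n ≥ 2 and $[\theta_A,Z\}\in C_{n-1}$ for all A, then $Z\in C_n$.

(C3) If n ≥ 2 and $[\theta_A,Z_B\}+[\theta_B,Z_A\}\in C_{n-1}$, then $Z_A=[\theta_A,Z\}$ modulo $C_n$, for a Z which is unique modulo $C_{n+1}$.

(C4) The supertrace vanishes on $C_n$ for n < 2N.

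For (C1), a graded commutator either contracts two θ's or merges two elements of $\mathcal W$ into one. The rest follows because $[\theta_A,\ \cdot\ \}$ acts on antisymmetrized products as $2\partial/\partial\theta_A$. This gives (C2) at once. Property (C3) is the Poincaré lemma for anticommuting variables: on a closed term of degree d, take $Z=\sum_A\theta_A\wedge Z_A/2(d+1)$. For (C4), a product lacking some $\theta_B$ is a graded commutator with $\theta_B$.

Graded Clifford modules admit no continuous deformations, so the helicity bundle together with V is locally trivial. It therefore has a connection preserving V. We choose our global frame at the centre of $\mathcal B$ and transport it along rays, so that V depends on p but not on the fields. On small patches of S², a further field-independent change of frame makes the $\theta_A$ constant. We call such frames *adapted*.

Let $\mathcal G_r$ be the class of spatial symbols of degree at most r whose term of degree r − n/2 lies in $C_n$ for each n, in adapted frames.

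This does not depend on the adapted frame. A transition matrix G(p) normalizes V, so $(\partial_pG)G^{-1}\in C_2$ by (C2). Hence $(\partial_p^IG)G^{-1}\in C_{2|I|}$, and in Eq. (2.4) these derivatives also lower the degree by |I|.

The derivations $\delta_c$ and $\partial_t$ preserve $\mathcal G_r$, and

$$\mathcal G_r\mathcal G_s\subset\mathcal G_{r+s}\ ,\qquad[\mathcal G_r,\mathcal G_s]\subset\mathcal G_{r+s-1}\ . \tag{4.2}$$

In the commutator, the term without derivatives obeys (C1), and every other term loses at least one power of p.

Our aim is to choose a so that H and Q(c) lie in $\mathcal G_1$. Their leading terms $H_0$ and $Q_0$ are already in $C_0$.

## 4.2 The first correction

The term $H_{1/2}$ is linear in the undifferentiated background fermions.

To find its gravitino part, take the terms of degree ½ in Eq. (3.14) which contain $\partial_\mu\varepsilon$. On the left they come from $\delta\psi_\mu$ in $H_{1/2}$. On the right, by weight, they come only from

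$$i\partial_t\Gamma(\varepsilon)+[\Gamma(\varepsilon),\omega]=i\,\Gamma(\partial_t\varepsilon+v^j\partial_j\varepsilon)+\dots\ ,\qquad v^j=\partial\omega/\partial p_j\ . \tag{4.3}$$

To find its spin-½ part, set e = 0 and ψ = 0, and take constant bosons and constant χ. To first order in χ this is a solution, and symbols multiply as ordinary matrices.

Multiplication by $k^2$ acts on the rows (3.10), modulo K, through the matrix $\Sigma(\chi,k)=(\partial k^2/\partial E)H_{1/2}$, which has degree 3/2. This is the first-order shift of the mass shell. Its definition involves no time direction, so it is a Lorentz-covariant operator on the helicity states.

Now boost along the momentum, so that k → ρk. Transverse polarization tensors are unchanged and polarization spinors are multiplied by $\rho^{1/2}$, which is just the scaling built into our frame. The components of χ are multiplied by $\rho^{\pm1/2}$. For each component, covariance requires $\rho^{3/2\pm1/2}\Sigma=\Sigma$, so Σ = 0.

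Together with Eq. (3.17), this gives

$$H_{1/2}=i\,\Gamma(\psi_0+v^j\psi_j)\in C_1\ ,\qquad Q_{1/2}=\Gamma(\varepsilon)-i\xi^0H_{1/2}\in C_1\ . \tag{4.4}$$

## 4.3 Higher corrections

We proceed by induction. Let w = n/2 with n ≥ 2, and suppose that $H_{w'}$ and $Q_{w'}$ lie in $C_{2w'}$ for all w′ < w. Consider the terms of degree 3/2 − w in Eqs. (3.14) and (3.15).

Those built entirely from terms with w′ < w lie in $C_{n-1}$, by Eq. (4.2). This includes the contribution of $Q(c_{12})$, since a field-dependent parameter changes only the coefficients of the matrices.

The remaining terms of H and Q have degree at most 1 − w. Applying $\delta_c$ or $\partial_t$ does not raise their degree. Neither does a commutator with $H_0$ or $Q_0$, which are multiples of the unit matrix. Only a matrix commutator with $H_{1/2}$ or $Q_{1/2}$ can reach degree 3/2 − w. Hence

$$[Q_{1/2}(c_1),Q_w(c_2)]-[Q_{1/2}(c_2),Q_w(c_1)]\in C_{n-1}\ , \tag{4.5}$$

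$$[Q_{1/2}(c),H_w]+[Q_w(c),H_{1/2}]\in C_{n-1}\ . \tag{4.6}$$

These are algebraic conditions at each x and p, in which the parameters and their derivatives are independent variables.

Choose a smooth complement to the kernel of Γ. Call a parameter *special* if it consists only of an ε in this complement, with vanishing derivatives at the point considered. For two special parameters, Eq. (4.5) is the hypothesis of (C3). So there is a Z such that

$$Q_w(\varepsilon)=[\Gamma(\varepsilon),Z]\quad\text{modulo }C_n \tag{4.7}$$

for all special ε. It has degree ½ − w < 0 and weight w − ½ > 0.

By the induction hypothesis, $Q_w$ modulo $C_n$ transforms between adapted frames by matrix conjugation. Since Z is unique modulo $C_{n+1}$, the local choices can be joined by a partition of unity on S².

Now change the basis by W = 1 + Z, using any off-shell representative of Z. By Eq. (3.16) the terms with w′ < w are unaffected, while

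$$Q_w\to Q_w+[Z,Q_{1/2}]\ . \tag{4.8}$$

In the new basis, therefore, $Q_w(\varepsilon)\in C_n$ for special ε.

Equations (4.5) and (4.6) still hold. Take $c_1=\varepsilon$ special and $c_2$ arbitrary in the first, and c = ε special in the second. Using Eq. (4.4) and (C1), they become

$$[\Gamma(\varepsilon),Q_w(c_2)]\in C_{n-1}\ ,\qquad[\Gamma(\varepsilon),H_w]\in C_{n-1}\ . \tag{4.9}$$

By (C2), $Q_w(c_2)$ and $H_w$ lie in $C_n$, which completes the induction. The successive changes of basis have increasing weight, so their product is a well-defined formal series. We have found a basis in which

$$H_w\in C_{2w}\ ,\qquad Q_w(c)\in C_{2w}\qquad\text{for all }w\ . \tag{4.10}$$

## 4.4 Gauged supergravity: finite for N > 4

By (C4), the supertrace of $H_w$ vanishes on shell in adapted frames when 2w < 2N. The passage to the global frame is field independent, so by Eq. (2.4) it changes the supertrace only by total x-derivatives. Summing over the patches with a partition of unity, we obtain the local sum rule

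$$\int d\Omega\ {\rm Str}\,H_w\sim0\ ,\qquad N>w\ . \tag{4.11}$$

It holds in every theory with properties (a) to (c), and takes the place of Eq. (1.1). Setting w = 4 and using Eq. (3.9) gives

$$\mathcal L_{\rm div}\sim0\ ,\qquad N>4\ . \tag{4.12}$$

After integration by parts this is Eq. (1.2).

# 5 VACUA

## 5.1 The cosmological constant: B = 0 at every critical point

Our X and J need not be covariant. Could Eq. (1.2) then conceal a renormalization of the cosmological constant? It cannot.

Put the scalars at any critical point of the potential, with $\Lambda=\sigma e^2$, and set the vectors and fermions to zero. Only Einstein's equation remains. The one-loop divergence on such backgrounds is a combination of curvature-squared terms, $e^2R$ and $e^4$. Modulo total derivatives and Einstein's equation it reduces to $b\,e^4\sqrt{-g}$. For Λ ≠ 0 the constant b is proportional to the coefficient B (Christensen & Duff 1980).

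Write $G^{\mu\nu}$ for the Einstein tensor, and use a dot for the contraction of two indices. Equation (1.2) implies the off-shell identity

$$b\,e^4\sqrt{-g}\simeq\sqrt{-g}\,(G+\sigma e^2g)\cdot(X_2+eX_1+e^2X_0)\ , \tag{5.1}$$

where $X_n$ contains n derivatives of the metric. The even powers of e give

$$\sqrt{-g}\,G\cdot X_2\simeq0\ ,\qquad\sqrt{-g}\,(G\cdot X_0+\sigma g\cdot X_2)\simeq0\ ,\qquad b=\sigma\,g\cdot X_0\ . \tag{5.2}$$

The first of these makes $X_2$ a symmetry of the Einstein action, and hence of the vacuum equations. We now use the classification of Anderson & Torre (1996), for metrics in $\mathcal B$. It states that a local generalized symmetry of $R_{\mu\nu}=0$ in four dimensions, of differential order n, equals

$$c\,g_{\mu\nu}+\nabla_\mu\zeta_\nu+\nabla_\nu\zeta_\mu \tag{5.3}$$

on solutions, with c constant and ζ local of order n − 1.

A generic vacuum metric has no Killing or homothetic vector. Thus c and ζ are unique, and they inherit translation invariance and homogeneity. For $X_2$ this means that c = 0 and ζ has weight one, so

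$$X_2=2\nabla_{(\mu}\zeta_{\nu)}+\nu G\ , \tag{5.4}$$

where ν is a matrix depending on the undifferentiated metric.

The first of Eqs. (5.2) now reads $\sqrt{-g}\,G\cdot\nu G\simeq0$. Expand it to second order about any constant metric in $\mathcal B$. At non-null momentum, the linearized G is an arbitrary transverse symmetric tensor. The quadratic form defined by ν therefore vanishes on all singular symmetric matrices, and so vanishes identically. Hence ν is antisymmetric.

The second equation becomes $\sqrt{-g}\,G\cdot(X_0-\sigma\nu g)\simeq0$. By Eq. (5.3), now at weight zero, $X_0-\sigma\nu g=c\,g$. Here c = 0, because $\sqrt{-g}\,R$ is not a total derivative. The third equation then gives

$$b=\sigma^2\,g\cdot\nu g=0\ . \tag{5.5}$$

Thus for N > 4 the cosmological divergence vanishes at every anti-de Sitter, de Sitter or Minkowski critical point of every gauging, supersymmetric or not. For the supersymmetric SO(N) vacua this recovers the result of Christensen et al. (1980) without evaluating a heat-kernel coefficient.

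## 5.2 Mass sum rules and symmetry breaking

Consider a Minkowski vacuum, for any N and any matter content. There H is an ordinary matrix, with eigenvalues $(p^2+M^2)^{1/2}$ expanded at large p. The longitudinal states of massive particles are included.

Let c be a constant unbroken gauge transformation, or a rotation about p with Q evaluated at the origin. Then $\delta_c\Phi=0$, and Eq. (3.14) shows that the matrix Q(c) commutes with H. Up to a constant factor, it is the corresponding charge T or helicity λ acting on plane waves.

The supertrace of $\lambda^jT_1\cdots T_l(H^2-p^2)^k$ is independent of |p|, so it comes entirely from the term of degree zero. By Eq. (4.10) and (C1), this term lies in $C_{2(j+l+2k)}$. Hence

$${\rm Str}\big(\lambda^j\,T_1\cdots T_l\,M^{2k}\big)=0\ ,\qquad N>j+l+2k\ . \tag{5.6}$$

The case k = l = 0 is Eq. (1.1). The case j = l = 0 is

$$\sum_s(-1)^{2s}(2s+1)\,{\rm tr}\,M_s^{2k}=0\ ,\qquad N>2k\ . \tag{5.7}$$

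This rule was found for the models obtained by reduction from five dimensions (Cremmer et al. 1979; Ferrara & Zumino 1979). We see that it holds at every Minkowski vacuum of every gauging. In particular, Str M⁶ = 0 for N = 8 needs none of the spectral assumptions of Dall'Agata & Zwirner (2012).

## 5.3 The borderline N = 4

The condition N > 4 cannot be weakened. The SO(4) theory has B = −1 (Christensen et al. 1980), so by Section 5.1 it violates Eq. (1.2).

Equation (4.10) shows what survives. For N = 4, the only part of H₄ with a supertrace is a multiple of $\theta_1\cdots\theta_8$, with no room for an element of $\mathcal W$. With n vector multiplets there are n + 2 Clifford multiplets, each with a bosonic top state, and all contribute equally. This agrees with the overall factor n + 2 in the known one-loop divergences of the ungauged theory, collected by Kallosh & Tseytlin (2026).

## Conclusion

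One-loop finiteness for N > 4 follows from local supersymmetry and the two-derivative form of the action, whatever the gauge group or background. The argument does not determine the coefficients of total derivatives such as the Euler density, and it does not address higher loops.

## REFERENCES

Anderson, I.M. & Torre, C.G. (1996). Commun. Math. Phys. 176, 479; gr-qc/9404030.

Bobev, N., David, M., Hong, J., Reys, V. & Zhang, X. (2023). arXiv:2312.08909.

Castro, A., Godet, V., Larsen, F. & Zeng, Y. (2018). arXiv:1801.01926.

Charles, A.M. & Larsen, F. (2015). arXiv:1505.01156.

Christensen, S.M. & Duff, M.J. (1980). Nucl. Phys. B170, 480.

Christensen, S.M., Duff, M.J., Gibbons, G.W. & Roček, M. (1980). Phys. Rev. Lett. 45, 161.

Cremmer, E., Scherk, J. & Schwarz, J.H. (1979). Phys. Lett. 84B, 83.

Curtright, T.L. (1981). Phys. Lett. 102B, 17.

Dall'Agata, G., Inverso, G. & Trigiante, M. (2012). Phys. Rev. Lett. 109, 201301.

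Dall'Agata, G., Liatsos, N., Noris, R. & Trigiante, M. (2023). arXiv:2305.04015.

Dall'Agata, G. & Zwirner, F. (2012). arXiv:1205.4711.

Deser, S., Kay, J.H. & Stelle, K.S. (1977). Phys. Rev. Lett. 38, 527.

de Wit, B., Samtleben, H. & Trigiante, M. (2007). JHEP 06, 049.

Duff, M.J. (1982). In *Supergravity 81*, eds. S. Ferrara & J.G. Taylor, Cambridge University Press; arXiv:1201.0386.

Ferrara, S., Savoy, C.A. & Girardello, L. (1981). Phys. Lett. 105B, 363.

Ferrara, S. & Zumino, B. (1979). Phys. Lett. 86B, 279.

Getzler, E. (1983). Commun. Math. Phys. 92, 163.

Gibbons, G.W. & Nicolai, H. (1984). Phys. Lett. 143B, 108.

Green, M.B., Gutperle, M. & Kwon, H. (1999). JHEP 08, 012.

Grisaru, M.T. & Siegel, W. (1982). Nucl. Phys. B201, 292.

Howe, P.S. & Nicolai, H. (1982). Phys. Lett. 109B, 269.

Hull, C.M. (1984). Phys. Lett. 142B, 39.

Kallosh, R. & Tseytlin, A.A. (2026). arXiv:2602.01328.

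Littlejohn, R.G. & Flynn, W.G. (1991). Phys. Rev. A44, 5239.

Salam, A. & Strathdee, J. (1974). Nucl. Phys. B80, 499.

Scott, S. (2005). Commun. Partial Differential Equations 30, 483.

Stelle, K.S. & Townsend, P.K. (1982). Phys. Lett. 113B, 25.

Trigiante, M. (2017). Phys. Rep. 680, 1; arXiv:1609.09745.

Wodzicki, M. (1987). Lecture Notes in Mathematics 1289, 320.
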